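\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\newcommand{\twobox}[4]{
\begin{tikzpicture}[baseline=-.1cm]
  \fill[gray!25] (-.4,-1)--(-.4,1)--(.4,1)--(.4,-1);
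  \draw (-.4,-1)--(-.4,1) (.4,-1)--(.4,1);
  \draw[thick,fill=white] (-.6,-.3) rectangle (.6,.3);
  \node at (-.75,.25) {$\star$};
  \node at (-.95,-.05) {$\scriptstyle #1$};
  \node at (0,.55) {$\scriptstyle #2$};
  \node at (1,0) {$\scriptstyle #3$};
  \node at (0,-.55) {$\scriptstyle #4$};
\end{tikzpicture}}

\title{Self-dual subfactors whose shading cannot be lifted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct self-dual subfactor planar algebras which are not symmetrically self-dual, including finite depth examples at index $9$ and depth two examples at index $p^6$ for every odd prime $p$. More generally, every finite group with a subgroup of index two is the group of automorphisms and self-dualities of an irreducible finite depth subfactor planar algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which groups of automorphisms and self-dualities an irreducible finite depth subfactor planar algebra can have. In particular, we show that a planar algebra can be isomorphic to its dual although no such isomorphism has order two. Write $\Sym(P_\bullet)$ for the group of isomorphisms of $P_\bullet$ with itself which either preserve or reverse the shading. Our main result is the following.

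\begin{thm}\label{thm:main}
Let $G$ be a finite group and $G_0$ a subgroup of index two. There is an irreducible finite depth subfactor planar algebra $P_\bullet$ with
$$
\Sym(P_\bullet)\cong G,
$$
where the automorphisms correspond to $G_0$ and the self-dualities to $G\setminus G_0$.
\end{thm}

A self-duality of order two is called \emph{symmetric}. Morrison and Penneys \cite{MP} singled out this condition and verified it for the 4442, 3333 and 2221 subfactors. Liu, Morrison and Penneys \cite{LMP} proved that a symmetric self-duality allows one to lift the shading. In finite depth the outcome is a $\bbZ/2$-graded unitary fusion category, generated by a self-dual object whose fusion graph is the principal graph.

It is easy to find individual self-dualities which are not symmetric. For the group subfactor of a finite abelian group, any nondegenerate bicharacter gives a self-duality, and the bicharacter need not be symmetric. In that case, however, one can always choose another which is. The question is whether this can be done in general:
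\begin{quote}
\emph{Is every self-dual subfactor planar algebra symmetrically self-dual?}
\end{quote}
To our knowledge this has not been decided before. The answer is no, by Theorem \ref{thm:main} with $G=\bbZ/4$. Odd powers of a self-duality are self-dualities, so the least order of one, when finite, is a power of $2$. Taking $G=\bbZ/2^n$ shows that every power $2^n\geq 2$ occurs. Moreover, $\Sym(P_\bullet)$ is finite for irreducible finite depth $P_\bullet$ by Ocneanu rigidity \cite{ENO}, so Theorem \ref{thm:main} accounts for all possibilities in the self-dual case.

The index in Theorem \ref{thm:main} depends on $G$ and is large. We also give counterexamples of small index, and counterexamples of depth two.

\begin{thm}\label{thm:nine}
There are infinitely many irreducible finite depth subfactor planar algebras of index $9$ which are self-dual, and all of whose self-dualities have order divisible by $4$.
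\end{thm}

\begin{thm}\label{thm:kac}
Let $p$ be an odd prime, and let $2^e$ be the largest power of $2$ dividing $p^2-1$. There is a Kac algebra of dimension $p^6$ which is isomorphic to its dual, but has no symmetric nondegenerate Hopf pairing with itself. Its planar algebra is self-dual, and every self-duality has order divisible by $2^{e+1}$.
\end{thm}

By Popa's classification \cite{Popa}, each of these planar algebras belongs to a hyperfinite subfactor which is isomorphic to its dual. By Lemma \ref{lem:object}, the examples in Theorems \ref{thm:nine} and \ref{thm:kac} do not come from a self-dual object in any unitary tensor category.

For Theorems \ref{thm:main} and \ref{thm:nine} we use the subfactors $R^H\subset R\rtimes K$ of Bisch and Haagerup \cite{BH}, whose planar algebras were described by Bisch, Das and Ghosh \cite{BDG}. Writing down a self-duality of such a planar algebra is easy, and the work lies in finding all of them. When $H$ and $K$ satisfy no short relations, certain projections in the 2-box spaces can be recognized by their traces, and attaching them to an $n$-box separates the vectors of a basis. This reduces the problem to finding a finite quotient of $H*K$ with a prescribed stabilizer, which we then construct.

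Analogous questions have been answered in combinatorics. Gr\"unbaum and Shephard \cite{GS} asked whether every self-dual polyhedron has an involutory self-duality, and Jendrol' \cite{Jendrol} found one which does not. Closer to our examples, Conder and Lorimer \cite{CL} constructed finite arc-transitive cubic graphs in which no involution reverses an edge. The automorphism of order four used for Theorem \ref{thm:nine} is the one in the corresponding amalgam of Djokovi\'c and Miller \cite{DM}. Prescribing a stabilizer by choosing a submodule in a section of a free group is an idea familiar from Bryant and Kov\'acs \cite{BK}. The Hopf algebras in Theorem \ref{thm:kac} are abelian extensions in the sense of Kac \cite{Kac}, and self-dual Hopf algebras of that kind appear in \cite{Masuoka,BGM}.

All of our examples have intermediate subfactors. We do not know whether there is a counterexample without them, or whether $9$ is the smallest possible index.

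\section{Background}

\subsection{Self-dualities}

We refer to \cite{Jones} for subfactor planar algebras. The \emph{dual} $P_\bullet^\vee$ of $P_\bullet$ has $P^\vee_{n,\pm}=P_{n,\mp}$, and a tangle acts on it as the oppositely shaded tangle acts on $P_\bullet$.

\begin{defn}
A \emph{self-duality} of $P_\bullet$ is an isomorphism of planar $*$-algebras $\Phi\colon P_\bullet\to P_\bullet^\vee$, viewed as a family of maps $\Phi_{n,\pm}\colon P_{n,\pm}\to P_{n,\mp}$. A \emph{symmetry} is an automorphism or a self-duality. The symmetries form a group $\Sym(P_\bullet)$ under composition. A self-duality is \emph{symmetric} if $\Phi^2=1$ in this group.
\end{defn}

None of our upper bounds on symmetries uses the adjoint, so the three theorems remain true if symmetries are not required to preserve it.

A simple object $X$ of a unitary tensor category gives a subfactor planar algebra whose box spaces are the endomorphism algebras of the alternating products $X\otimes\overline X\otimes\cdots$ and $\overline X\otimes X\otimes\cdots$. The next lemma is the easy converse to the lifting theorem of \cite{LMP}.

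\begin{lem}\label{lem:object}
If $X\cong\overline X$, then the planar algebra of $X$ has a symmetric self-duality.
\end{lem}
\begin{proof}
Take $\overline X=X$, so that $P_{n,+}=P_{n,-}=\End(X^{\otimes n})$. The two cups lie in the one-dimensional space $\Hom(1,X\otimes X)$ and have the same norm, and the zigzag identities force their ratio to be $\pm1$. Reversing the shading therefore multiplies the action of a tangle by this sign once for each local extremum. When every box is drawn with equally many strings above and below, there are as many maxima as minima. Hence the identity maps form a self-duality.
\end{proof}

\subsection{Group-type planar algebras}

\begin{nota}
Let $H$ be a finite group of order $m\geq3$, let $K$ be a second copy of $H$, and let $F=H*K$. We write
$$
\cA\cong\Aut(H)\wr\bbZ/2
$$
for the group of automorphisms of $F$ which preserve or exchange the subgroups $H$ and $K$. For a normal subgroup $N$ of $F$, let $\cA_N$ be its stabilizer in $\cA$.

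A \emph{word} is a sequence $w=(g_1,\dots,g_{2n})$ whose letters lie alternately in $H$ and $K$. Letters equal to $1$ are allowed. We write $[w]=g_1\cdots g_{2n}\in F$.
\end{nota}

\begin{defn}
A normal subgroup $N\subseteq F$ has \emph{no short relations} if every word $w$ of length four with $[w]\in N$ has $[w]=1$.
\end{defn}

Fix such an $N$, of finite index. Then $H$ and $K$ embed in $F/N$ with trivial intersection. An outer action of $F/N$ on the hyperfinite ${\rm II}_1$ factor $R$ gives an irreducible finite depth subfactor $R^H\subset R\rtimes K$ of index $m^2$ \cite{BH}. We denote its planar algebra by $P^N_\bullet$. The following is the main theorem of \cite{BDG} in the case $|H|=|K|$, where the weights attached there to local extrema are all equal to $1$.

\begin{thm}[\cite{BDG}]\label{thm:BDG}
The space $P^N_{n,+}$ has a basis consisting of the words $w$ of length $2n$ which begin in $H$ and satisfy $[w]\in N$. The same holds for $P^N_{n,-}$ with words beginning in $K$. A word labels the boundary intervals of a disk, clockwise from the starred interval, so that unshaded intervals are labelled by $H$ and shaded intervals by $K$. The adjoint reflects the disk and inverts the labels. A tangle $T$ acts on basis words by
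$$
Z_T(w_1,\dots,w_b)=m^{c(T)}\sum_{w_0}w_0 .
$$
Here $c(T)$ counts the connected components of the union of the strings and input disks which contain a string and do not meet the output circle. The sum is over the labellings $w_0$ of the output disk for which each boundary component of each region has product $1$. This product is read with the region on the left, and with the labels of the output disk inverted.
\end{thm}

\subsection{Kac algebras and depth two}

Let $P_\bullet$ be a subfactor planar algebra of modulus $\delta$, and let $\cF$ be the one-click rotation. For $x\in P_{2,\pm}$ and $y\in P_{2,\mp}$ put
$$
\langle x,y\rangle=\delta^{-1}\Tr(\cF(x)y).
$$
Since $\cF$ is unitary and $\cF(z)^*=\cF^{-1}(z^*)$, this pairing is nondegenerate and satisfies $\langle x,y\rangle=\langle y,x\rangle$.

\begin{thm}[\cite{Szymanski,KLS,DK}]\label{thm:depthtwo}
Suppose $P_\bullet$ is irreducible of depth two. Give each of $P_{2,\pm}$ the coproduct transposed to the product of the other. Then they are mutually dual Kac algebras of dimension $\delta^2$. The assignment $P_\bullet\mapsto P_{2,+}$ is a bijection between isomorphism classes of such planar algebras and isomorphism classes of nontrivial finite-dimensional Kac algebras.
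\end{thm}

For a linear map $f\colon\cH\to\cH^*$, let $f^t\colon\cH\to\cH^*$ be its transpose. The bilinear form defined by $f$ is symmetric exactly when $f=f^t$.

\begin{lem}\label{lem:dictionary}
Let $P_\bullet$ be irreducible of depth two, and let $\cH=P_{2,+}$. If $\cH\cong\cH^*$ as Kac algebras, then $P_\bullet$ is self-dual. If $\Phi$ is any self-duality, then $f=\Phi_{2,+}\colon\cH\to\cH^*$ is a Hopf algebra isomorphism, and $\Phi^2$ acts on $\cH$ as $(f^t)^{-1}f$.
\end{lem}
\begin{proof}
The Kac algebra of $P^\vee_\bullet$ is $P_{2,-}=\cH^*$, so the first claim follows from Theorem \ref{thm:depthtwo}. A self-duality preserves both products and the pairing, and hence the coproducts. The identity $\langle\Phi x,\Phi y\rangle=\langle x,y\rangle$ says that $\Phi_{2,-}=(f^t)^{-1}$.
\end{proof}

\section{Computing symmetries with 2-boxes}\label{sec:symmetries}

In this section, $N$ is a finite index normal subgroup of $F$ with no short relations. Each $\alpha\in\cA_N$ acts on words letter by letter. This action respects every part of the description in Theorem \ref{thm:BDG}, so it embeds $\cA_N$ in $\Sym(P^N_\bullet)$. We show that there is little else.

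\begin{thm}\label{thm:sym}
We have $\Sym(P^N_\bullet)=D\rtimes\cA_N$, where $D$ is isomorphic to a subgroup of $\Hom(N/[N,F],\bbC^\times)$. A symmetry is a self-duality if and only if its image in $\cA_N$ exchanges $H$ and $K$.
\end{thm}

The proof has three steps. In Subsection \ref{sec:projections} we find projections which every symmetry permutes. In Subsection \ref{sec:words} we use them to show that every symmetry permutes the basis words up to scalars, and in Subsection \ref{sec:scalars} we analyze the scalars.

\subsection{Find the distinguished projections}\label{sec:projections}

For $h\in H$ and $k\in K$, consider the elements of $P^N_{2,+}$ given by
\begin{align*}
u_h&=(h,1,h^{-1},1)=\twobox{h}{1}{h^{-1}}{1},\\
q_k^+&=(1,k,1,k^{-1})=\twobox{1}{k}{1}{k^{-1}}.
\end{align*}
Note that $u_1=q_1^+$. Similarly, let $q^-_h=(1,h,1,h^{-1})\in P^N_{2,-}$.

\begin{lem}\label{lem:projections}
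The $q^+_k$ with $k\neq1$ are exactly the minimal idempotents of trace $m$ in $P^N_{2,+}$, and $\sum_{k\in K}q_k^+=1$. The same holds for the $q^-_h$ in $P^N_{2,-}$.
\end{lem}
\begin{proof}
In the free product, $hkh'k'=1$ holds only if $k=k'=hh'=1$ or $h=h'=kk'=1$. As $N$ has no short relations, the $u_h$ and the $q^+_k$ with $k\ne1$ form a basis of $P^N_{2,+}$. Stacking boxes from bottom to top, Theorem \ref{thm:BDG} gives
$$
u_hu_{h'}=u_{hh'},\qquad q^+_kq^+_{k'}=\delta_{k,k'}\,q^+_k,\qquad u_hq^+_k=q^+_ku_h=0\quad(k\neq1).
$$
Thus
$$
P^N_{2,+}=\bbC[H]\oplus\bigoplus_{k\neq1}\bbC q^+_k ,
$$
and $q_1^+$ is the unit of the first summand. Closing up a 2-box creates one closed component, so $\Tr(q^+_k)=m$ and $\Tr(u_h)=m\delta_{h,1}$. Hence $\Tr$ restricts to the regular character of $\bbC[H]$. The trace of a minimal idempotent in that summand is the degree of an irreducible representation of $H$, which is less than $m$. The proof for $P^N_{2,-}$ is the same.
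\end{proof}

We drop the superscripts from now on, since they are determined by the group in which the subscript is taken.

\subsection{Read off the letters of a word}\label{sec:words}

\begin{lem}\label{lem:monomial}
For each $\Phi\in\Sym(P^N_\bullet)$ there is a unique $\alpha\in\cA_N$ such that $\Phi(w)\in\bbC^\times\alpha(w)$ for all basis words $w$. It exchanges $H$ and $K$ if and only if $\Phi$ is a self-duality.
\end{lem}
\begin{proof}
A symmetry preserves products and traces. By Lemma \ref{lem:projections}, there is a bijection $\alpha$ of $H\sqcup K$, taking identity elements to identity elements, with
$$
\Phi(q_g)=q_{\alpha(g)}.
$$
It preserves $H$ and $K$ if $\Phi$ is an automorphism, and exchanges them otherwise.

Let $n\geq1$ and $1\leq i\leq 2n$, and let $g$ lie in the group which labels the $i$-th interval of an $n$-box. Define an operator $E_{i,g}$ on $P^N_{n,\pm}$ by attaching the bottom of $q_g$ to the two strings at the ends of that interval, and apply it to $w=(g_1,\dots,g_{2n})$. The region enclosed between $w$ and $q_g$ has product $g_ig^{-1}$. The region above $q_g$ forces the $i$-th output label to be $g$. The two sides of $q_g$ are labelled $1$, so the other output labels are those of $w$. Therefore
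$$
E_{i,g}(w)=\delta_{g,g_i}\,w .
$$

Since $\Phi$ commutes with tangles, $\Phi E_{i,g}=E_{i,\alpha(g)}\Phi$. So $\Phi(w)$ is a nonzero vector fixed by $E_{i,\alpha(g_i)}$ for every $i$. It follows that $\alpha(w)=(\alpha(g_1),\dots,\alpha(g_{2n}))$ is a basis word, and that $\Phi(w)$ is a multiple of it.

Apply this to the words $(g,1,g^{-1},1)$ and $(g,1,g',1,(gg')^{-1},1)$, with $g,g'$ in the same factor. Since $N\cap H=N\cap K=1$, we get $\alpha(g^{-1})=\alpha(g)^{-1}$ and $\alpha(gg')=\alpha(g)\alpha(g')$. Hence $\alpha$ extends to an element of $\cA$. Every element of $N$ is $[w]$ for some basis word, so $\alpha(N)\subseteq N$, and equality holds because $\cA$ is finite. Uniqueness follows by taking $w=q_g$.
\end{proof}

\begin{remark}\label{rem:iso}
Suppose $N'$ is another finite index normal subgroup with no short relations. The same proof shows that an isomorphism $P_\bullet^N\cong P_\bullet^{N'}$ gives an $\alpha\in\cA$ with $\alpha(N)\subseteq N'$. Using the inverse isomorphism as well, we see that $P^N_\bullet$ determines $[F:N]$.
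\end{remark}

\subsection{Determine the scalars}\label{sec:scalars}

Let $D$ be the group of symmetries for which $\alpha=1$. An element $\Phi\in D$ has the form $\Phi(w)=\chi(w)w$.

\begin{lem}\label{lem:scalars}
For nonempty basis words $w$ beginning in $H$, the scalar $\chi(w)$ depends only on $[w]$. The resulting function on $N$ is a homomorphism which is trivial on $[N,F]$, and it determines $\Phi$.
\end{lem}
\begin{proof}
If $w_0$ appears in $Z_T(w_1,\dots,w_b)$, then comparing coefficients of $w_0$ gives $\chi(w_0)=\chi(w_1)\cdots\chi(w_b)$. We use three kinds of tangle.
\begin{enumerate}
\item Rotation permutes the letters of a word cyclically. So $\chi$ is invariant under cyclic permutations.
\item Adding a cup in the $i$-th interval takes $(\dots,g_i,\dots)$ to
$$
\sum_{g'g''=g_i}(\dots,g',1,g'',\dots).
$$
So $\chi$ is unchanged if we delete a letter $1$ which is neither first nor last, and multiply its two neighbours.
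\item Place $w=(h_1,k_1,\dots,k_n)$ and $w'=(h'_1,k'_1,\dots,k'_{n'})$ side by side, with their starred intervals in the starred region of the output disk. The result is
$$
\sum_{h\in H}(h_1'h^{-1}h_1,\,k_1,\dots,k_n,\,h,\,k'_1,\dots,k'_{n'}).
$$
The term $h=h_1'$ is the concatenation $ww'$, so $\chi(ww')=\chi(w)\chi(w')$.
\end{enumerate}

By (2), we can shorten a word until only its first and last letters may equal $1$. By the normal form theorem for free products, a nonempty word of this kind which begins in $H$ is determined by its product. So $\chi$ descends to $N$, where it is a homomorphism by (3).

For any $h\in H$ and $k\in K$, an element $x\in N$ can be written as a word beginning with $h,k$. Rotating by two clicks gives $\chi(x)=\chi((hk)^{-1}x\,hk)$. The elements $hk$ generate $F$, so $\chi$ is trivial on $[N,F]$. Finally, (1) determines $\chi$ on words beginning in $K$, and $\Phi$ is the identity on $P^N_{0,\pm}$.
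\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The map $\Phi\mapsto\alpha$ of Lemma \ref{lem:monomial} is a homomorphism $\Sym(P^N_\bullet)\to\cA_N$ with kernel $D$, and it is split by the letterwise action. Lemma \ref{lem:scalars} embeds $D$ in $\Hom(N/[N,F],\bbC^\times)$.
\end{proof}

\section{Prescribing the group of symmetries}

It remains to choose $N$. We prove the following.

\begin{prop}\label{prop:N}
For every subgroup $G\subseteq\cA$ there are normal subgroups $N\subseteq F$, of arbitrarily large finite index and with no short relations, such that $\cA_N=G$. If $H$ is perfect, they can be chosen with $N=[N,F]$.
\end{prop}

We build an irreducible $F$-module $U$ whose twists by $\cA$ are pairwise nonisomorphic. We then arrange that exactly the twists by $G$ occur as chief factors of $F/N$.

\subsection{A module with trivial stabilizer}

Let $C$ be the kernel of $F\to H\times K$, and let
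$$
\Lambda=(F\rtimes\cA)/C=(H\times K)\rtimes\cA .
$$
Choose a prime $r>|\Lambda|$ and put $N_0=[C,C]C^r$. This subgroup is normal in $F\rtimes \cA$, and $\Lambda$ acts by conjugation on the $\bbF_r$-vector space $C/N_0$.

\begin{lem}\label{lem:graph}
The space $C/N_0$ has dimension $(m-1)^2$, and $\Lambda$ acts on it faithfully. The subgroup $N_0$ has no short relations.
\end{lem}
\begin{proof}
The group $F\rtimes\cA$ acts on the Bass--Serre tree, whose edges are the elements $x\in F$, with endpoints $xH$ and $xK$. The subgroup $C$ acts freely, and the quotient is the complete bipartite graph $K_{m,m}$ with edge set $H\times K$. Hence
$$
C/N_0\cong H_1(K_{m,m};\bbF_r)
$$
as $\Lambda$-modules, and this space has dimension $(m-1)^2$.

An element of $\Lambda$ which acts trivially on homology preserves the set of edges of every 4-cycle. Since $m\geq3$, each edge is the only common edge of some two 4-cycles, so the element fixes every edge. But $\Lambda$ acts faithfully on $H\times K$, by translations and automorphisms.

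If $hkh'k'\in N_0$, then projecting to $H\times K$ gives $h'=h^{-1}$ and $k'=k^{-1}$. When $h\ne1$ and $k\neq1$, the commutator $hkh^{-1}k^{-1}$ represents the 4-cycle with edges $(1,1),(h,1),(h,k),(1,k)$, which is nonzero in homology. So $h=1$ or $k=1$, and $hkh'k'=1$. Words beginning in $K$ are handled by conjugating.
\end{proof}

Choose a prime $\ell\equiv1\pmod r$. Since $\ell>r>m$, it does not divide $[F:N_0]=m^2r^{(m-1)^2}$. For an $F$-module $U$ and $\alpha\in\cA$, write ${}^\alpha U$ for the same space with $x\in F$ acting as $\alpha^{-1}(x)$.

\begin{lem}\label{lem:U}
There is an irreducible $\bbF_\ell[F/N_0]$-module $U$ of dimension $m^2$ such that the modules ${}^\alpha U$, for $\alpha\in\cA$, are pairwise nonisomorphic, and $U^H+U^K\neq U$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:graph}, the fixed space of each nonidentity element of $\Lambda$ in the dual of $C/N_0$ is a proper subspace. Fewer than $r$ proper subspaces cannot cover a vector space over $\bbF_r$. As $r$ divides $\ell-1$, we obtain a character $\psi\colon C/N_0\to\bbF_\ell^\times$ with trivial stabilizer in $\Lambda$. Let
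$$
U=\Ind_C^F\psi .
$$
As a $C$-module, $U$ is a sum of $m^2$ lines, which afford the distinct characters in the orbit $(H\times K)\psi$ and are permuted transitively by $F$. So $U$ is irreducible, and $N_0$ acts trivially. The characters of $C$ in ${}^\alpha U$ form the set $(H\times K)\alpha\psi$, and these sets are disjoint for distinct $\alpha$. Finally, $H$ and $K$ each permute the lines freely, so $\dim U^H+\dim U^K\leq 2m<m^2$.
\end{proof}

\subsection{Choosing the relations}

\begin{lem}\label{lem:L}
There is a normal subgroup $L$ of $F$, contained in $N_0$, such that $N_0/L\cong U$ as $F$-modules.
\end{lem}
\begin{proof}
Choose $u\in U$ outside $U^H+U^K$. Define an affine action of $F$ on $U$ by
$$
h\cdot v=hv,\qquad k\cdot v=k(v-u)+u\qquad(h\in H,\ k\in K).
$$
Its linear part is the given action, so $N_0$ acts by translations. This gives an $F$-equivariant homomorphism $\tau\colon N_0\to U$.

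If $\tau=0$, the affine action factors through $F/N_0$, whose order is prime to $\ell$. Averaging then produces a fixed point $v$. But then $v\in U^H$ and $v-u\in U^K$, contrary to the choice of $u$. So $\tau$ is onto by irreducibility, and we take $L=\ker\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Put
$$
N_1=\bigcap_{g\in G}g(L),\qquad N=[N_1,F].
$$
Both subgroups are normal in $F$ and invariant under $G$. The group $F/N$ has a central subgroup of finite index, so its commutator subgroup is finite by Schur's theorem. Its abelianization is a quotient of $H\times K$. Hence $N$ has finite index. Since $N\subseteq N_0$, it has no short relations, and its index is at least $r$, which may be taken as large as we like.

For every $\alpha\in\cA$ we have $N_0/\alpha(L)\cong{}^\alpha U$. In particular, $N_0/N_1$ embeds in $\bigoplus_{g\in G}{}^gU$. Refine
$$
N\subseteq N_1\subseteq N_0\subseteq F
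$$
to a chief series of $F/N$. The factors below $N_1$ are central, those between $N_1$ and $N_0$ are of the form ${}^gU$ with $g\in G$, and those above $N_0$ have order prime to $\ell$.

Now let $\alpha\in\cA_N$. Then $N\subseteq\alpha(L)$, so ${}^\alpha U$ is a chief factor of $F/N$. It is an $\ell$-group on which $F$ acts nontrivially. By the Jordan--H\"older theorem for groups with operators, ${}^\alpha U\cong{}^gU$ for some $g\in G$. Lemma \ref{lem:U} gives $\alpha=g$. Thus $\cA_N=G$.

If $H$ is perfect, so is $F$, and the three subgroups lemma gives
$$
N=[N_1,[F,F]]\subseteq[[N_1,F],F]=[N,F]\subseteq N. \qedhere
$$
\end{proof}

\subsection{The subfactors}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be an alternating group of degree at least $5$ which contains $G_0$. Then $H$ is perfect, and $G_0$ embeds in $\Aut(H)$ by conjugation. The Kaloujnine--Krasner embedding gives
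$$
G\hookrightarrow G_0\wr(G/G_0)\subseteq\Aut(H)\wr\bbZ/2=\cA,
$$
and the elements of $G$ which exchange $H$ and $K$ are those outside $G_0$. By Proposition \ref{prop:N}, choose $N$ with $\cA_N=G$ and $N=[N,F]$. In Theorem \ref{thm:sym} we then have $D=1$, so $\Sym(P^N_\bullet)=G$, and the self-dualities are the elements of $G\setminus G_0$.
\end{proof}

\begin{remark}
Embedding $G$ in $\Aut(H)\times\Aut(H)$ instead, we see that every finite group is also the automorphism group of an irreducible finite depth subfactor planar algebra which is not self-dual.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
Let $H=\langle a\rangle$ and $K=\langle b\rangle$ have order $3$, and define $t\in\cA$ by
$$
t(a)=b,\qquad t(b)=a^{-1}.
$$
Then $t^2$ inverts $a$ and $b$, so $t$ has order $4$. Apply Proposition \ref{prop:N} with $G=\langle t\rangle$. The planar algebra $P^N_\bullet$ has index $9$, and $t$ is a self-duality. By Theorem \ref{thm:sym}, the group $\Sym(P^N_\bullet)$ has a homomorphism to $G$ taking every self-duality to $t^{\pm1}$. So every self-duality has order divisible by $4$. Since $[F:N]$ can be arbitrarily large, Remark \ref{rem:iso} gives infinitely many isomorphism classes.
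\end{proof}

\section{Self-duality at depth two}

In this section the obstruction is of a different kind: a symmetric self-duality would give a square root of a nonsquare in $\bbF_{p^2}$.

\subsection{A family of Kac algebras}

Let $p$ be an odd prime, $\zeta=\exp(2\pi i/p)$ and $V=\bbF_p^3$. For $X,Y\in\GL(V)$, let $\cH_{X,Y}$ have basis $\{e_{a,b}: a,b\in V\}$, with
\begin{align*}
e_{a,b}\,e_{a',b'}&=\delta_{b,b'}\,\zeta^{\det(a,a',Xb)}\,e_{a+a',b},\\
\Delta(e_{a,b})&=\sum_{b'+b''=b}\zeta^{\det(b',b'',Ya)}\,e_{a,b'}\otimes e_{a,b''},
\end{align*}
and
$$
1=\sum_be_{0,b},\qquad\varepsilon(e_{a,b})=\delta_{b,0},\qquad S(e_{a,b})=e_{-a,-b},\qquad e_{a,b}^*=e_{-a,b}.
$$
Associativity, coassociativity and multiplicativity of $\Delta$ follow because the determinant is trilinear. The axioms for $S$ and $*$ follow because it is also alternating. As a $*$-algebra, $\cH_{X,Y}$ is a direct sum of twisted group algebras of $V$, so it is a Kac algebra of dimension $p^6$.

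Let $\{e^{a,b}\}$ be the dual basis. Transposing the formulas above shows that
\begin{equation}\label{eq:dual}
\cH_{X,Y}^*\cong\cH_{Y,X}\qquad\text{by}\qquad e^{a,b}\mapsto e_{b,a},
\end{equation}
as Kac algebras.

\begin{lem}\label{lem:hopfiso}
For every Hopf algebra isomorphism $f\colon\cH_{X,Y}\to\cH_{X',Y'}$ there are $A,B\in\GL(V)$ such that $f(e_{a,b})\in\bbC^\times e_{Aa,Bb}$ and
\begin{equation}\label{eq:AB}
\det(A)\,A^{-1}X'B=X,\qquad\det(B)\,B^{-1}Y'A=Y.
\end{equation}
Conversely, if $A$ and $B$ satisfy \eqref{eq:AB}, then $e_{a,b}\mapsto e_{Aa,Bb}$ is an isomorphism of Kac algebras.
\end{lem}
\begin{proof}
The equations \eqref{eq:AB} say precisely that
\begin{align*}
\det(Aa,Aa',X'Bb)&=\det(a,a',Xb),\\
\det(Bb,Bb',Y'Aa)&=\det(b,b',Ya)
\end{align*}
for all vectors. This gives the converse.

Let $I_b$ be the span of the $e_{a,b}$ with $b$ fixed, and $J_a$ the span of those with $a$ fixed. The grouplike elements of $\cH_{X,Y}$ are the characters of the algebra $\cH_{X,Y}^*=\bigoplus_aJ_a^*$. In the summand $J_a^*$, the $e^{a,b}$ are invertible and satisfy
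\begin{equation}\label{eq:commute}
e^{a,b}e^{a,b'}=\zeta^{2\det(b,b',Ya)}\,e^{a,b'}e^{a,b}.
\end{equation}
If $a\neq0$, one of these scalars differs from $1$, so $J_a^*$ has no characters. Hence the grouplike elements lie in $J_0$. This is the Hopf algebra of functions on $V$, so they span it.

It follows that $f$ restricts to an automorphism of the Hopf algebra of functions on $V$, and $f(e_{0,b})=e_{0,Bb}$ for some $B\in\GL(V)$. Since $I_b$ is the ideal generated by $e_{0,b}$, we get $f(I_b)=I_{Bb}$. By \eqref{eq:dual}, the same argument applies to the transpose of $f$, and shows that $f(J_a)=J_{Aa}$ for some $A\in\GL(V)$. As $J_a\cap I_b=\bbC e_{a,b}$, the map $f$ has the stated form.

Finally, $f$ preserves the relations
$$
e_{a,b}e_{a',b}=\zeta^{2\det(a,a',Xb)}\,e_{a',b}e_{a,b},
$$
and its transpose preserves \eqref{eq:commute}. Since $p$ is odd, this gives \eqref{eq:AB}.
\end{proof}

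\subsection{The order of a self-duality}

\begin{proof}[Proof of Theorem \ref{thm:kac}]
Identify $V$ with $\bbF_p\oplus\bbF_{p^2}$, so that $\bbF_p^\times\times\bbF_{p^2}^\times\subset\GL(V)$ acts by multiplication. Let $z$ generate $\bbF_{p^2}^\times$, and put
$$
M=(z^{-(p+1)},z),\qquad\cH=\cH_{1,M}.
$$
The norm of $z$ is $z^{p+1}$, so $\det M=1$. By \eqref{eq:dual} we have $\cH^*=\cH_{M,1}$, and for an isomorphism $\cH\to\cH^*$ the equations \eqref{eq:AB} become
\begin{equation}\label{eq:selfdual}
A=\det(A)\,MB,\qquad A=\det(B)^{-1}BM.
\end{equation}
These are solved by $A=M$ and $B=1$. So $\cH\cong\cH^*$ as Kac algebras, and the planar algebra of $\cH$ is self-dual by Lemma \ref{lem:dictionary}.

Now let $f\colon\cH\to\cH^*$ be any Hopf algebra isomorphism, with $A$ and $B$ as in Lemma \ref{lem:hopfiso}. By \eqref{eq:selfdual}, $BMB^{-1}=\lambda M$ for some $\lambda\in\bbF_p^\times$. The matrix $M$ has exactly one eigenvalue in $\bbF_p$, so $\lambda=1$. The two summands of $V$ are nonisomorphic irreducible $\bbF_p[M]$-modules, and therefore $B\in\bbF_p^\times\times\bbF_{p^2}^\times$.

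Up to nonzero scalars, $f$ takes $e_{a,b}$ to $e^{Bb,Aa}$, and $f^t$ takes $e_{Bb,Aa}$ to $e^{a,b}$. So $\theta=(f^t)^{-1}f$ satisfies
$$
\theta(e_{a,b})\in\bbC^\times e_{BAa,\,ABb},\qquad\text{where}\quad BA=\det(B)^{-1}B^2M.
$$
The homomorphism
$$
\pi\colon\bbF_p^\times\times\bbF_{p^2}^\times\to\bbF_{p^2}^\times,\qquad\pi(x,y)=y/x,
$$
is trivial on scalar matrices. Hence
$$
\pi(BA)=\pi(B)^2z^{p+2}.
$$
This is an odd power of $z$, so its order is divisible by $2^e$. Thus $\theta^j=1$ implies that $2^e$ divides $j$.

In particular $\theta\neq1$, so $f\neq f^t$, and $\cH$ has no symmetric nondegenerate Hopf pairing with itself. If $\Phi$ is a self-duality of the planar algebra, then its order is even, and by Lemma \ref{lem:dictionary} its square acts on $\cH$ as one of the maps $\theta$. So the order of $\Phi$ is divisible by $2^{e+1}$.
\end{proof}

For example, $p=3$ gives a self-dual depth two subfactor of index $729$, all of whose self-dualities have order divisible by $16$.

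\begin{thebibliography}{BGM96}

\bibitem[BDG09]{BDG}
Bisch, Das and Ghosh, \emph{The planar algebra of group-type subfactors}, J. Funct. Anal. \textbf{257} (2009).

\bibitem[BGM96]{BGM}
Beggs, Gould and Majid, \emph{Finite group factorizations and braiding}, J. Algebra \textbf{181} (1996).

\bibitem[BH96]{BH}
Bisch and Haagerup, \emph{Composition of subfactors: new examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996).

\bibitem[BK78]{BK}
Bryant and Kov\'acs, \emph{Lie representations and groups of prime power order}, J. London Math. Soc. (2) \textbf{17} (1978).

\bibitem[CL89]{CL}
Conder and Lorimer, \emph{Automorphism groups of symmetric graphs of valency 3}, J. Combin. Theory Ser. B \textbf{47} (1989).

\bibitem[DK05]{DK}
Das and Kodiyalam, \emph{Planar algebras and the Ocneanu--Szyma\'nski theorem}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[DM80]{DM}
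Djokovi\'c and Miller, \emph{Regular groups of automorphisms of cubic graphs}, J. Combin. Theory Ser. B \textbf{29} (1980).

\bibitem[ENO05]{ENO}
Etingof, Nikshych and Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005).

\bibitem[GS88]{GS}
Gr\"unbaum and Shephard, \emph{Is selfduality involutory?}, Amer. Math. Monthly \textbf{95} (1988).

\bibitem[Jen89]{Jendrol}
Jendrol', \emph{A non-involutory selfduality}, Discrete Math. \textbf{74} (1989).

\bibitem[Jon99]{Jones}
Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[Kac68]{Kac}
Kac, \emph{Extensions of groups to ring groups}, Math. USSR Sbornik \textbf{5} (1968).

\bibitem[KLS03]{KLS}
Kodiyalam, Landau and Sunder, \emph{The planar algebra associated to a Kac algebra}, Proc. Indian Acad. Sci. Math. Sci. \textbf{113} (2003).

\bibitem[LMP20]{LMP}
Liu, Morrison and Penneys, \emph{Lifting shadings on symmetrically self-dual subfactor planar algebras}, Contemp. Math. \textbf{747} (2020).

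\bibitem[Mas95]{Masuoka}
Masuoka, \emph{Self-dual Hopf algebras of dimension $p^3$ obtained by extension}, J. Algebra \textbf{178} (1995).

\bibitem[MP15]{MP}
Morrison and Penneys, \emph{Constructing spoke subfactors using the jellyfish algorithm}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[Pop90]{Popa}
Popa, \emph{Classification of subfactors: the reduction to commuting squares}, Invent. Math. \textbf{101} (1990).

\bibitem[Szy94]{Szymanski}
Szyma\'nski, \emph{Finite index subfactors and Hopf algebra crossed products}, Proc. Amer. Math. Soc. \textbf{120} (1994).

\end{thebibliography}

\end{document}
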